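\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\PSH}{{\mathcal{PSH}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\tK}{{\widetilde K}}
\newcommand{\hU}{{\widehat U}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
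\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\Large\bf Polynomials with exponents in compact convex sets:\\
sharp $L^2$-estimates and the Siciak-Zakharyuta theorem on all of $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $S\subset\R^n_+$ be compact and convex with $0\in S$. We give the sharp form of a theorem of Magnússon, Sigurðardóttir, Sigurðsson, and Snorrason on the characterization of polynomials by $L^2$-estimates, correcting its statement. We then settle the problems that these estimates leave open on the coordinate hyperplanes. For every $S$ and every admissible weight, the Siciak-Zakharyuta function $V^S_{E,q}$ is lower semicontinuous on $\C^n$, and $\log\Phi^S_{E,q}$ is given at every point by an explicit plurisubharmonic envelope. The two functions agree on $\C^n$ if and only if the rational points are dense in every coordinate face of $S$.
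\end{abstract}

\section{Introduction}

Polynomial approximation in $\C^n$ is linked to pluripotential theory by the theorem of Zakharyuta and Siciak, see \cite{Sic} and \cite[Theorem 5.1.7]{Kli}. It says that the extremal function of a compact set is the same whether it is formed with polynomials or with plurisubharmonic functions of logarithmic growth. A standard proof has three steps. One regularizes a plurisubharmonic function, uses it as a weight in Hörmander's $L^2$-estimates, and recognizes the resulting entire functions as polynomials of the right degree. When the exponents of the polynomials are restricted to the dilates of a convex set, the first and third steps run into difficulties along the coordinate hyperplanes. This paper resolves those difficulties.

Throughout, $S$ is a compact convex subset of $\R^n_+$ with $0\in S$, and the notation is that of Magnússon, Sigurðardóttir, Sigurðsson, and Snorrason \cite{MSSS}. Thus $\PP^S_m(\C^n)$ is spanned by the $z^\alpha$ with $\alpha\in mS\cap\N^n$, $\Sigma$ is the standard simplex, $\one=(1,\dots,1)$, and $\varphi_S(\xi)=\max_{s\in S}\scalar s\xi$. With $\Log z=(\log|z_1|,\dots,\log|z_n|)$, the function $H_S=\varphi_S\circ\Log$ extends from $\C^{*n}$ to a continuous plurisubharmonic function on $\C^n$ \cite[Proposition 3.4]{MSSS}. The class $\LL^S(\C^n)$ consists of the $u\in\PSH(\C^n)$ for which $u-H_S$ is bounded above, and $\LL^S_+(\C^n)$ of those for which it is bounded.

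A weight $q\colon E\to\R\cup\{+\infty\}$ on a closed set $E\subset\C^n$ is \emph{admissible} if it is lower semicontinuous, it is finite on a non-pluripolar set, and $q-H_S\to+\infty$ at infinity in $E$. The Siciak-Zakharyuta function and the Siciak functions are
\begin{align*}
V^S_{E,q}&=\sup\{u\,;\,u\in\LL^S(\C^n),\ u|_E\le q\},\\
\Phi^S_{E,q,m}&=\sup\{|p|^{1/m}\,;\,p\in\PP^S_m(\C^n),\ \|pe^{-mq}\|_E\le1\},
\end{align*}
and $\Phi^S_{E,q}=\lim_m\Phi^S_{E,q,m}=\sup_{m\geq 1}\Phi^S_{E,q,m}$, see \cite[Proposition 2.2]{MSSS}. We always have $\log\Phi^S_{E,q}\le V^S_{E,q}$.

\smallskip
In Section \ref{sec:2} we study the space $\A^S_{m,a}$ of entire functions $f$ with
\begin{equation}\label{eq:L2}
\int_{\C^n}|f|^2(1+|z|^2)^{-a}e^{-2mH_S}\,d\lambda<+\infty.
\end{equation}
Bayraktar, Hussung, Levenberg, and Perera \cite[Proposition 4.3]{BHLP} stated that $\A^S_{m,a}\subseteq\PP^S_m(\C^n)$ for polytopes $S$ and small $a$. This was disproved in \cite{MSSS}, whose main result, Theorem 7.2, offers a substitute. For a cone $\Gamma$ let
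$$
\widehat S_\Gamma=\{x\in\R^n_+\,;\,\scalar x\xi\le\varphi_S(\xi)\text{ for all }\xi\in\Gamma\},
$$
and let $d_m$ be the euclidean distance from $mS$ to $\N^n\setminus mS$. The theorem asserts that for $0\le a<d_m$
\begin{equation}\label{eq:old}
\A^S_{m,a}\subseteq\PP^{\widehat S_\Gamma}_m(\C^n),\qquad
\Gamma=\{\xi\in\R^n\,;\,\scalar\one\xi\ge-(d_m-a)|\xi|\}.
\end{equation}
Example \ref{ex:L2} shows that this cone is too large, so \eqref{eq:old} fails in general. In Theorem \ref{thm:L2} we describe $\A^S_{m,a}$ exactly for every $a\ge0$ and find the optimal cone valid for all $S$. For $0<a\le d_m$ the inclusion is replaced by an equivalence for entire $f$,
\begin{equation}\label{eq:equiv}
f\in\A^S_{m,a}\quad\Longleftrightarrow\quad z_1\cdots z_nf\in\PP^S_m(\C^n).
\end{equation}
In Corollary \ref{cor:L2} we determine the convex bodies for which the statement in \cite{BHLP} is true. This section is elementary. The integrability criterion behind it is the global form of the one of Howald \cite{How} and Guenancia \cite[Theorem A]{Gue}, and we claim no novelty for that criterion. See also Bivià-Ausina and Rashkovskii \cite{BR} on thresholds at infinity, and Sigurðardóttir \cite[Section 5]{Sig}, who absorbs the factor $z_1\cdots z_n$ into the weight.

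The polynomials in $\PP^S_m(\C^n)$ that \eqref{eq:equiv} produces all vanish on the coordinate hyperplanes. The rest of the paper, which contains our main results, reaches the hyperplanes by other methods.

\smallskip
In Section \ref{sec:3} we prove that every function in $\LL^S(\C^n)$ is a decreasing limit of continuous functions in $\LL^S(\C^n)$, and deduce in Corollary \ref{cor:lsc} that
$$
V^S_{E,q}\ \text{ is lower semicontinuous on }\C^n\text{ for every }S.
$$
Lower semicontinuity was known on $\C^{*n}$, and on $\C^n$ for lower sets, by \cite[Proposition 5.4]{MSSS}. Snorrason \cite[Theorem 1.1]{Sno} proved it on $\C^n$ when $S$ is a neighborhood of $0$ in $\R^n_+$. The general case is posed as a problem by Magnússon, Sigurðardóttir, and Sigurðsson \cite[Section 1]{MSS}, and the existence of continuous regularizations is an open question in \cite[Section 2]{Sno}.

\smallskip
In Sections \ref{sec:4} and \ref{sec:5} we extend the regularized functions to the space of characters of the graded ring $\bigoplus_m\PP^S_m(\C^n)$ and prove a maximum principle there. The ring is in general not finitely generated, so this space need not be an analytic variety. The main new tool is a decay estimate for Fourier coefficients, Lemma \ref{lem:fourier}, which we combine with Kiselman's minimum principle and Rossi's local maximum principle.

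\smallskip
In Section \ref{sec:6} we determine the Siciak function at every point and for every $S$. For $J\subseteq\{1,\dots,n\}$ we set
$$
\C^{*J}=\{z\in\C^n\,;\,z_j\ne0\Leftrightarrow j\in J\},\qquad
S_J=\{s\in S\,;\,s_j=0\text{ for }j\notin J\},
$$
and $S'_J=\overline{S_J\cap\Q^n}$. The sets $\C^{*J}$ partition $\C^n$, and we call the $S_J$ the \emph{coordinate faces} of $S$. Theorem \ref{thm:main} says that on $\C^{*J}$
$$
\log\Phi^S_{E,q}=\sup\{u\,;\,u\in\LL^S(\C^n),\ u|_E\le q,\ u\le c_u+H_{S'_J}\text{ on }\C^{*J}\}.
$$
From this we obtain in Theorem \ref{thm:SZ} that
\begin{equation}\label{eq:SZ}
V^S_{E,q}=\log\Phi^S_{E,q}\ \text{ on }\C^{*J}\quad\Longleftrightarrow\quad S_J\cap\Q^n\text{ is dense in }S_J.
\end{equation}
The case $J=\{1,\dots,n\}$ of \eqref{eq:SZ} is \cite[Theorem 1.1]{MSS}, which is the closest earlier result and is not used in our proof. That theorem goes on to claim that equality on $\C^{*n}$ extends to $\C^n$ when $V^S_{E,q}$ is lower semicontinuous. However, two lower semicontinuous functions that agree on a dense set need not be equal, and Example \ref{ex:SZ} shows that the claim is false even when $V^S_{E,q}$ is continuous. The correct condition is that $S_J=S_J'$ for every $J$.

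From \cite{MSSS} we use only results in Sections 2--5, which do not depend on its Theorem 7.2.

\section{Entire functions satisfying $L^2$-estimates}\label{sec:2}

Let $\delta_m\ge d_m$ denote the distance from $mS$ to $\N^n\setminus mS$ in the $L^1$-norm, and for $a\ge0$ define the cone
$$
\Delta_a=\{\xi\in\R^n\,;\,\scalar\one\xi\ge a\varphi_\Sigma(\xi)\},\qquad
\varphi_\Sigma(\xi)=\max\{0,\xi_1,\dots,\xi_n\}.
$$
Vectors in $\R^n_-$ impose no condition in the definition of $\widehat S_\Gamma$, so they can be disregarded when cones are compared.

\begin{theorem}\label{thm:L2}
Let $S\subset\R^n_+$ be compact and convex with $0\in S$, and let $m\in\N^*$ and $a\ge0$.
\begin{enumerate}
\item[{\bf(i)}] $\A^S_{m,a}$ is spanned by the monomials $z^\alpha$, $\alpha\in\N^n$, for which $\alpha+\one$ is an interior point of $mS+a\Sigma$.
\item[{\bf(ii)}] If $0<a\le\delta_m$, then \eqref{eq:equiv} holds for every entire function $f$.
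\item[{\bf(iii)}] $\A^S_{m,a}\subseteq\PP_m^{\widehat S_\Gamma}(\C^n)$ for $\Gamma=\Delta_a$. For every cone $\Gamma\not\subseteq\Delta_a\cup\R^n_-$ this inclusion fails for some convex body $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(i)} Set $T=mS+a\Sigma$. The weight in \eqref{eq:L2} lies between two positive multiples of $e^{-2H_T}$. For $f=\sum a_\alpha z^\alpha$, Parseval's formula gives
$$
\int_{\C^n}|f|^2e^{-2H_T}\,d\lambda=(2\pi)^n\sum_{\alpha\in\N^n}|a_\alpha|^2\int_{\R^n}e^{2\scalar{\alpha+\one}\xi-2\varphi_T(\xi)}\,d\xi.
$$
If $\alpha+\one$ is interior to $T$, then the exponent is at most $-\varepsilon|\xi|$ for some $\varepsilon>0$, and the integral converges. Otherwise $\varphi_T(\eta)\le\scalar{\alpha+\one}\eta$ for some $\eta\ne0$. By subadditivity of $\varphi_T$ the exponent is then bounded below on $B(0,1)+\R_+\eta$, and the integral diverges.

{\bf(ii)} Let $\alpha\in\N^n$ and $\beta=\alpha+\one$. If $\beta$ is interior to $T$, then $\beta\in\tau T\subseteq mS+\tau a\Sigma$ for some $0<\tau<1$. The $L^1$-distance from $\beta$ to $mS$ is then less than $\delta_m$, so $\beta\in mS$. Conversely, let $\beta\in mS$ and $\xi\ne0$. If $\varphi_\Sigma(\xi)>0$, then $\scalar\beta\xi\le m\varphi_S(\xi)<\varphi_T(\xi)$. If not, then $\xi\in\R^n_-$ and $\scalar\beta\xi<0=\varphi_T(\xi)$. Hence $\beta$ is interior to $T$.

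{\bf(iii)} If $z^\alpha\in\A^S_{m,a}$ and $\xi\in\Delta_a$, then
$$
\scalar\alpha\xi\le m\varphi_S(\xi)+a\varphi_\Sigma(\xi)-\scalar\one\xi\le m\varphi_S(\xi),
$$
which proves the inclusion. Now let $\xi\in\Gamma\setminus(\Delta_a\cup\R^n_-)$. Choose $\sigma\in\Sigma$ with $\scalar\sigma\xi=\varphi_\Sigma(\xi)$, and $\alpha\in\N^n$ with $\scalar\alpha\xi>0$ and all $\alpha_j>a$. The point $x=\alpha+\one-a\sigma$ has positive coordinates and $\scalar x\xi<\scalar\alpha\xi$. Define $S$ by $mS=\ch(\{0\}\cup\overline B(x,\varepsilon))$, where $\ch$ is the convex hull. For small $\varepsilon>0$ we have $S\subset\R^n_+$ and $m\varphi_S(\xi)<\scalar\alpha\xi$, while $z^\alpha\in\A^S_{m,a}$ by {\bf(i)}.
\end{proof}

Recall that $S$ is a \emph{lower set} if and only if $S=\widehat S_{\R^n_+}$, see \cite[Theorem 5.8]{MSSS}.

\begin{corollary}\label{cor:L2}
{\bf(i)} If $S$ is a lower set and $0\le a\le1$, then $\A^S_{m,a}\subseteq\PP^S_m(\C^n)$. The bound $1$ can not be increased.

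\noindent{\bf(ii)} Assume that $S\cap\Q^n$ is dense in $S$. Then $(S-\R_+\one)\cap\R^n_+=S$ if and only if for every $m\in\N^*$ there exists $a>0$ with $\A^S_{m,a}\subseteq\PP^S_m(\C^n)$.
\end{corollary}

\begin{proof}
{\bf(i)} For $a\le1$ we have $\R^n_+\subseteq\Delta_a$, so $\widehat S_{\Delta_a}=S$. For $a>1$ take $mS=[0,2-\varepsilon]^n$ with $0<\varepsilon<\min\{1,a-1\}$. Then $z_1^2\in\A^S_{m,a}\setminus\PP^S_m(\C^n)$.

{\bf(ii)} The spaces $\A^S_{m,a}$ increase with $a$. By Theorem \ref{thm:L2} {\bf(ii)} the second condition therefore means that for all $m\in\N^*$ and $\alpha\in\N^n$
\begin{equation}\label{eq:step}
\alpha+\one\in mS\ \Longrightarrow\ \alpha\in mS.
\end{equation}
This clearly follows from the first condition. Conversely, assume \eqref{eq:step} and take $x\in S$ and $0\le t\le\min_jx_j$. If $x$ and $t$ are rational, we choose $m$ with $mx\in\N^n$ and $mt\in\N$ and apply \eqref{eq:step} $mt$ times, which gives $x-t\one\in S$. The general case follows by density.
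\end{proof}

\begin{example}\label{ex:L2}
Let $n=2$, $m=1$, and
$$
S=\ch\{(0,0),(\tfrac94,1),(0,2)\}=\{x\in\R^2_+\,;\,4x_1-9x_2\le0,\ 4x_1+9x_2\le18\}.
$$
Since $(2,1)$ is interior to $S$, we have $z_1\in\A^S_{1,a}$ for all $a\ge0$. Every point of $\N^2\setminus S$ violates one of the two inequalities by at least $3$, so $d_1\ge3/\sqrt{97}>1/\sqrt{13}$. Hence $\xi=(2,-3)$ belongs to the cone $\Gamma$ in \eqref{eq:old} for all small $a\ge0$. But $\varphi_S(\xi)=\frac32<2=\scalar{(1,0)}\xi$, so $z_1\notin\PP_1^{\widehat S_\Gamma}(\C^2)$.
\end{example}

\section{Continuous regularization in the Lelong classes}\label{sec:3}

Products and exponentials of vectors are taken coordinate-wise. We let $\pi_J\colon\C^n\to\C^n$ be the projection that replaces $z_j$ by $0$ for $j\notin J$.

\begin{definition}
A function $u\in\LL^S_+(\C^n)$ is \emph{tame} if it is continuous on $\C^n$, and $\zeta\mapsto u(e^\zeta)$ is smooth with each derivative of order $\ge1$ bounded on $\C^n$.
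\end{definition}

\begin{theorem}\label{thm:reg}
Let $S\subset\R^n_+$ be compact and convex with $0\in S$. Every $u\in\LL^S(\C^n)$ is the pointwise limit on $\C^n$ of a decreasing sequence of tame functions.
\end{theorem}

We use the multiplicative convolution introduced in \cite[Section 5]{MSSS}. Snorrason \cite[Theorem 1.4]{Sno} showed that it yields a continuous function on $\C^n$ under an additional convergence hypothesis on $u$. The next lemma shows that no such hypothesis is needed.

\begin{lemma}\label{lem:cont}
Let $v\in\PSH(\C^n)$ be locally bounded and let $\chi\ge0$ be continuous with compact support in $\C^n$. Then
$$
T_\chi v(z)=\int_{\C^n}v(wz)\chi(w)\,d\lambda(w)
$$
is plurisubharmonic and continuous on $\C^n$.
\end{lemma}

\begin{proof}
The function $T_\chi v$ is locally bounded, and it is plurisubharmonic by the theorems of Fatou and Fubini. It remains to prove lower semicontinuity.

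Assume first that $\chi$ is rotationally invariant in each variable. Then so is $g=T_\chi v$, and we argue as in \cite[Proposition 3.4]{MSSS}. The restriction of $g$ to $\C^{*J}$ is a finite convex function of $(\log|z_j|)_{j\in J}$ and hence continuous. By the maximum principle $g\ge g\circ\pi_J$. For $b\in\C^{*J}$ we get
$$
\varliminf_{z\to b}g(z)\ge\lim_{z\to b}g(\pi_Jz)=g(b),
$$
so $g$ is continuous on $\C^n$.

In general we choose $\Psi\ge\chi$ continuous, compactly supported, and rotationally invariant in each variable, and write
$$
T_\chi v=T_\Psi v-T_{\Psi-\chi}v.
$$
Here $T_\Psi v$ is continuous, and $T_{\Psi-\chi}v$ is plurisubharmonic and thus upper semicontinuous. Hence $T_\chi v$ is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Fix $0\le\psi\in\mathcal C_0^\infty(\D^n)$, rotationally invariant in each variable and with integral $1$. For $v\in\LL^S_+(\C^n)$ and $0<\delta<1$ set
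$$
R_\delta v(z)=\int_{\C^n}v((\one+\delta w)z)\psi(w)\,d\lambda(w).
$$
By Lemma \ref{lem:cont} this function is plurisubharmonic and continuous on $\C^n$. Since $w\mapsto v((\one+w)z)$ is plurisubharmonic, $R_\delta v(z)\searrow v(z)$ as $\delta\searrow0$ for every $z\in\C^n$.

The substitution $\one+\delta w=e^\omega$ shows that $R_\delta v(e^\zeta)$ is the convolution of $v(e^\zeta)$ with a non-negative test function of integral $1$. Now $v(e^\zeta)$ is the sum of the Lipschitz function $\varphi_S(\Re\zeta)$ and a bounded function. Hence $R_\delta v-H_S$ is bounded, and so is each derivative of $R_\delta v(e^\zeta)$ of order $\ge1$. Thus $R_\delta v$ is tame.

Let $v_j=\max\{u,H_S-j\}$ and $u_j=R_{1/j}v_j$ for $j\ge2$. The $u_j$ are tame and decreasing, and $u\le u_j\le R_{1/j}v_k$ for $j\ge k$. Letting $j\to\infty$ and then $k\to\infty$ gives $u_j\searrow u$.
\end{proof}

\begin{lemma}\label{lem:dini}
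Let $q\colon K\to\R\cup\{+\infty\}$ be lower semicontinuous on a compact set $K$, let $u_0\in\LL^S(\C^n)$ satisfy $u_0\le q$ on $K$, and let $\varepsilon>0$. Then there is a tame $u$ with $u\ge u_0-\varepsilon$ on $\C^n$ and $u\le q$ on $K$.
\end{lemma}

\begin{proof}
Take tame $u_j\searrow u_0$. The sets $\{z\in K\,;\,u_j(z)-\varepsilon<q(z)\}$ are open in $K$, increase with $j$, and cover $K$. So one of them equals $K$, and we take the corresponding $u=u_j-\varepsilon$.
\end{proof}

For an admissible weight $q$ on a closed set $E$, \cite[Proposition 4.6]{MSSS} states that the upper regularization $V^{S*}_{E,q}$ is in $\LL^S_+(\C^n)$, and that there is a compact $K\subseteq E$ with
\begin{equation}\label{eq:compact}
V^S_{E,q}=V^S_{K,q}\qquad\text{and}\qquad\Phi^S_{E,q}=\Phi^S_{K,q}.
\end{equation}

\begin{corollary}\label{cor:lsc}
Let $S\subset\R^n_+$ be compact and convex with $0\in S$, and let $q$ be an admissible weight on a closed set $E\subset\C^n$. Then $V^S_{E,q}$ is lower semicontinuous on $\C^n$. It is continuous on $\C^n$ if and only if $V^{S*}_{E,q}\le q$ on $E$.
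\end{corollary}

\begin{proof}
By \eqref{eq:compact} and Lemma \ref{lem:dini}, $V^S_{E,q}$ is a supremum of continuous functions. Since $V^{S*}_{E,q}\in\LL^S(\C^n)$, the inequality $V^{S*}_{E,q}\le q$ on $E$ is equivalent to $V^{S*}_{E,q}=V^S_{E,q}$.
\end{proof}

By \cite[Proposition 5.3]{MSSS} the last condition holds when $E$ is locally $\LL$-regular and $q$ is continuous.

\section{Averages over subtori}\label{sec:4}

In this section and the next we fix a tame function $u$. We homogenize by setting $N=n+1$, writing $w=(z,t)\in\C^n\times\C$, and defining
$$
\tS=S\times\{1\},\qquad M=\R_+\tS\cap\Z^N,\qquad U(z,t)=u(z)+\log|t|.
$$
The semigroup $M$ consists of the pairs $(\alpha,m)$ with $m\in\N$ and $\alpha\in mS\cap\N^n$. For a non-empty compact convex $G\subset\R^N$ we write $H_G=\varphi_G\circ\Log$ on $\C^{*N}$. We fix a constant $C$ such that
\begin{equation}\label{eq:C}
|U-H_\tS|\le C\qquad\text{on }\C^{*N}.
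\end{equation}

By a \emph{sublattice} we always mean a subgroup $\Lambda\subseteq\Z^N$ with $\Lambda=\Z^N\cap\R\Lambda$, where $\R\Lambda$ is its real span. Every basis of a sublattice extends to a basis of $\Z^N$. We let $\Lambda^\perp\subseteq\R^N$ be the orthogonal complement, so that $\T_\Lambda=\{e^{i\theta}\,;\,\theta\in\Lambda^\perp\}$ is a compact torus. For a continuous function $V$ on $\C^{*N}$ we let $V^\Lambda(w)$ be the mean value of $V$ over the orbit $\T_\Lambda w$. The Fourier series of $\theta\mapsto V^\Lambda(e^{\xi+i\theta})$ is obtained from that of $V(e^{\xi+i\theta})$ by deleting the terms with index outside $\Lambda$. Finally we set
$$
U_\Lambda(w)=\inf_{\eta\in\Lambda^\perp}U^\Lambda(e^\eta w),\qquad w\in\C^{*N}.
$$
Note that $U_{\{0\}}=-\infty$.

Kiselman's minimum principle \cite{Kis} says that if $g(\zeta',\zeta'')$ is plurisubharmonic on $\C^r\times\C^{N-r}$ and independent of $\Im\zeta''$, then $\inf_{\zeta''}g(\cdot,\zeta'')$ is plurisubharmonic or identically $-\infty$.

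\begin{lemma}\label{lem:kis}
Let $\Lambda$ be a sublattice with basis $\beta_1,\dots,\beta_r$, and assume that $G=\tS\cap\R\Lambda$ is non-empty. Then $|U_\Lambda-H_G|\le C$, and there is a continuous $v\in\PSH(\C^{*r})$ with
$$
U_\Lambda(w)=v(w^{\beta_1},\dots,w^{\beta_r}),\qquad w\in\C^{*N}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:C} we have $|U^\Lambda-H_\tS|\le C$, and by the minimax theorem
$$
\inf_{\eta\in\Lambda^\perp}\max_{s\in\tS}\scalar s{\xi+\eta}
=\max_{s\in\tS}\inf_{\eta\in\Lambda^\perp}\scalar s{\xi+\eta}=\varphi_G(\xi).
$$
This gives the estimate. Complete the basis to a basis $\beta_1,\dots,\beta_N$ of $\Z^N$ and use the coordinates $\zeta_k=\log w^{\beta_k}$, with $\zeta''=(\zeta_{r+1},\dots,\zeta_N)$. Then $U^\Lambda$ is Lipschitz, plurisubharmonic, and independent of $\Im\zeta''$, and $U_\Lambda$ is its infimum over $\zeta''$. Being finite, the infimum is Lipschitz and plurisubharmonic in $\zeta_1,\dots,\zeta_r$, and it has period $2\pi i$ in each of these variables.
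\end{proof}

Let $c_\alpha(\xi)$, $\alpha\in\Z^N$, be the Fourier coefficients of $\theta\mapsto U(e^{\xi+i\theta})$. Since $u$ is tame, integration by parts gives a constant $C'$ with
\begin{equation}\label{eq:dom}
|c_\alpha(\xi)|\le C'|\alpha|^{-N-1},\qquad\alpha\ne0,\ \xi\in\R^N.
\end{equation}
The next estimate shows that $c_\alpha(\xi)$ is small unless $|w^\alpha|=e^{\scalar\alpha\xi}$ is of moderate size. It does not depend on the shape of $S$.

\begin{lemma}\label{lem:fourier}
If $\scalar\alpha\xi\ne0$, then $|c_\alpha(\xi)|\le4C/|\scalar\alpha\xi|$.
\end{lemma}

\begin{proof}
Set $\mu=|\scalar\alpha\xi|$ and $k(s,\theta)=U(e^{s\xi+i\theta})-s\varphi_\tS(\xi)$ for $s\ge0$. Then $k$ is smooth, and $|k|\le C$ by \eqref{eq:C}. Since $\tau\mapsto U(e^{\tau\xi+i\theta})$ is subharmonic,
$$
\big(\partial_s^2+\scalar\xi{\partial_\theta}^2\big)k\ge0.
$$
Let $g_\alpha(s)$ and $g_0(s)$ be the Fourier coefficients of $k(s,\cdot)$ with indices $\alpha$ and $0$. They are bounded by $C$, and $g_\alpha(1)=c_\alpha(\xi)$. Every Fourier coefficient of a non-negative function is dominated by its mean value, so
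$$
|g_\alpha''-\mu^2g_\alpha|\le g_0''.
$$
In particular $g_0$ is convex. As $|g_0|\le C$ on $[0,+\infty[$, we have $-4C\le g_0'(\frac12)\le g_0'(\frac32)\le0$, so the integral of $g_0''$ over $[\frac12,\frac32]$ is at most $4C$.

Let $\phi(s)=\sinh\big(\mu(\frac12-|s-1|)\big)$. Integration by parts on $[\frac12,1]$ and on $[1,\frac32]$ gives
$$
\int_{1/2}^{3/2}\phi\,(g_\alpha''-\mu^2g_\alpha)\,ds
=\mu\big(g_\alpha(\tfrac12)+g_\alpha(\tfrac32)\big)-2\mu\cosh(\mu/2)\,g_\alpha(1).
$$
The left-hand side has modulus at most $4C\sinh(\mu/2)$. Hence
$$
|g_\alpha(1)|\le\frac C{\cosh(\mu/2)}+\frac{2C}\mu\le\frac{4C}\mu.\qedhere
$$
\end{proof}

The last lemma of this section passes from an arbitrary sublattice to the part of it that is spanned by exponents in $M$.

\begin{lemma}\label{lem:reduce}
Let $\Lambda'$ be a sublattice, and let $\Lambda$ be the sublattice whose real span is that of $\Lambda'\cap M$. Then $U^{\Lambda'}\ge U_\Lambda$.
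\end{lemma}

\begin{proof}
We may assume that $\Lambda\ne\{0\}$. Then $G_0=\tS\cap\R\Lambda$ spans $\R\Lambda$, and $U_\Lambda$ is finite by Lemma \ref{lem:kis}. Consider all pairs $(V,G)$ where $G$ is compact and convex with $G_0\subseteq G\subseteq\tS$, the function $V\in\PSH(\C^{*N})$ is Lipschitz in logarithmic coordinates, and
\begin{equation}\label{eq:pairs}
V=V^{\Lambda'}\le U^{\Lambda'},\qquad V\le C+H_G,\qquad V^\Lambda\ge U_\Lambda.
\end{equation}
Since $\Lambda\subseteq\Lambda'$, one such pair is $(U^{\Lambda'},\tS)$. We choose a pair for which the linear span $W$ of $G$ has the least dimension.

For $\eta\in W^\perp$ the subharmonic function $\tau\mapsto V(e^{\tau\eta}w)$ is bounded above on $\C$ and hence constant. So the Fourier coefficients of $V$ with index outside $W$ vanish. Thus $V=V^L$ for the sublattice $L=\Lambda'\cap W$, which contains $\Lambda$. If $L=\Lambda$, then $U^{\Lambda'}\ge V=V^\Lambda\ge U_\Lambda$ and we are done.

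Suppose that $L\ne\Lambda$, and let $\Omega$ be the interior of the convex cone $\R_+G$ relative to $W$. If $\R L$ met $\Omega$, then $\R L$ would be spanned by the points of $L$ in the relatively open cone $\R L\cap\Omega$. These points lie in $\Lambda'\cap M$, which would give $L=\Lambda$. Hence $\R L\cap\Omega=\varnothing$, and by the Hahn-Banach theorem there is $\eta\in W\setminus\{0\}$ with $\eta\in L^\perp$ and $\varphi_G(\eta)\le0$. The set $G_1=G\cap\eta^\perp$ contains $G_0$ and spans a proper subspace of $W$. By compactness of $G$,
$$
\varphi_G(\xi+s\eta)\searrow\varphi_{G_1}(\xi),\qquad s\to+\infty.
$$

Since $V=V^L$, the subharmonic function $\tau\mapsto V(e^{\tau\eta}w)$ is independent of $\Im\tau$, so it is a convex function of $s=\Re\tau$. It is bounded above for $s\ge0$ and therefore decreasing. Set
$$
V_1(w)=\lim_{s\to+\infty}V(e^{s\eta}w).
$$
Then $V_1\le V$, $V_1\le C+H_{G_1}$, and $V_1$ is $\T_{\Lambda'}$-invariant. As $\eta\in\Lambda^\perp$, we have $V^\Lambda(e^{s\eta}w)\ge U_\Lambda(w)$ for all $s$, and monotone convergence gives $V_1^\Lambda\ge U_\Lambda$. In particular $V_1\not\equiv-\infty$, so $V_1$ is plurisubharmonic and satisfies the same Lipschitz estimate as $V$. The pair $(V_1,G_1)$ thus satisfies \eqref{eq:pairs}, which contradicts the minimality of $\dim W$.
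\end{proof}

\section{A maximum principle on the space of characters}\label{sec:5}

Let $X$ be the set of maps $x\colon M\to\C$ with $x(0)=1$ and $x(\alpha+\beta)=x(\alpha)x(\beta)$. We give it the topology of pointwise convergence, which is metrizable. When $S$ is a rational polytope, $X$ is the affine toric variety of $M$, see \cite{CLS}. The map
$$
\iota\colon\C^N\to X,\qquad\iota(w)(\alpha)=w^\alpha,
$$
is continuous. For $x\in X$ we set $M_x=\{\alpha\in M\,;\,x(\alpha)\ne0\}$ and let $\Lambda_x$ be the sublattice with the same real span as $M_x$. A point $w\in\C^{*N}$ is called a \emph{representative} of $x$ if $w^\alpha=x(\alpha)$ for all $\alpha\in M_x$.

\begin{lemma}\label{lem:char}
For every $x\in X$ we have $M\cap\Lambda_x=M_x$, the set $M_x$ contains a basis $\beta_1,\dots,\beta_r$ of $\Lambda_x$, and $x$ has a representative. Furthermore, $x$ is determined by $\Lambda_x$ and the values $x(\beta_1),\dots,x(\beta_r)$.
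\end{lemma}

\begin{proof}
The case $\Lambda_x=\{0\}$ is trivial. If $\alpha\in M\cap\Lambda_x$, then $k\alpha+\gamma=\beta$ for some $k\in\N^*$ and $\beta,\gamma\in M_x$, so $x(\alpha)\ne0$.

The convex cone $\R_+\tS\cap\R\Lambda_x$ spans $\R\Lambda_x$, so its relative interior contains a primitive vector $\beta_1$ of $\Lambda_x$. We complete $\beta_1$ to a basis of $\Lambda_x$ and add a large multiple of $\beta_1$ to the other basis vectors. The new basis lies in $M\cap\Lambda_x=M_x$.

Choose $w\in\C^{*N}$ with $w^{\beta_k}=x(\beta_k)$ for all $k$. If $\alpha=\sum n_k\beta_k\in M_x$, we move the terms with $n_k<0$ to the left-hand side and apply $x$. This gives $x(\alpha)=\prod x(\beta_k)^{n_k}=w^\alpha$, which proves the remaining statements.
\end{proof}

We define $\hU\colon X\to\R\cup\{-\infty\}$ by $\hU(x)=U_{\Lambda_x}(w)$, where $w$ is a representative of $x$. The choice of $w$ does not matter. Indeed, $\hU(x)=-\infty$ if $\Lambda_x=\{0\}$, and otherwise
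\begin{equation}\label{eq:hat}
\hU(x)=v(x(\beta_1),\dots,x(\beta_r)),
\end{equation}
where $v$ is given by Lemma \ref{lem:kis} for $\Lambda_x$ and the basis in Lemma \ref{lem:char}.

\begin{proposition}\label{prop:lsc}
The function $\hU$ is lower semicontinuous on $X$, and $\hU\circ\iota\le U$ on $\C^n\times\C^*$.
\end{proposition}

\begin{proof}
Let $x_j\to x$ be a sequence for which $\hU(x_j)$ has a limit in $[-\infty,+\infty]$. We must show that this limit is at least $\hU(x)$, so we may assume that $\Lambda=\Lambda_x\ne\{0\}$. Let $\beta_1,\dots,\beta_r\in M_x$ and $v$ be as in \eqref{eq:hat}, and set $\Lambda_j=\Lambda_{x_j}$. For large $j$ all $\beta_k$ are in $M_{x_j}$, so $\hU(x_j)$ is finite. If $w$ represents $x_j$, then so does $e^\eta w$ for every $\eta\in\Lambda_j^\perp$. We can therefore choose representatives $w_j=e^{\xi_j+i\theta_j}$ with
\begin{equation}\label{eq:rep}
U^{\Lambda_j}(w_j)\le\hU(x_j)+1/j.
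\end{equation}

After passing to a diagonal subsequence, we may assume for every $\alpha\in\Z^N$ that $\scalar\alpha{\xi_j}$ has a limit in $[-\infty,+\infty]$, and that either $\alpha\in\Lambda_j$ for all large $j$ or $\alpha\notin\Lambda_j$ for all large $j$. Let $\Lambda'$ consist of the $\alpha$ for which the limit is finite and $\alpha\in\Lambda_j$ for all large $j$. This is a group, and $k\alpha\in\Lambda'$ with $k\in\N^*$ implies $\alpha\in\Lambda'$, so it is a sublattice. For $\alpha\in M$, Lemma \ref{lem:char} shows that $|x_j(\alpha)|$ equals $e^{\scalar\alpha{\xi_j}}$ if $\alpha\in\Lambda_j$ and equals $0$ otherwise. Since $x_j(\alpha)\to x(\alpha)$, we conclude that
\begin{equation}\label{eq:face}
\Lambda'\cap M=M_x.
\end{equation}

With $\chi_\Lambda$ denoting the characteristic function of $\Lambda$, we have
$$
U^{\Lambda_j}(w_j)-U^{\Lambda'}(w_j)=\sum_{\alpha\ne0}\big(\chi_{\Lambda_j}(\alpha)-\chi_{\Lambda'}(\alpha)\big)c_\alpha(\xi_j)e^{i\scalar\alpha{\theta_j}}.
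$$
If $\scalar\alpha{\xi_j}$ has a finite limit, then the term with index $\alpha$ vanishes for large $j$. If not, then the term tends to $0$ by Lemma \ref{lem:fourier}. By \eqref{eq:dom} and dominated convergence the sum tends to $0$. Moreover, \eqref{eq:face} and Lemma \ref{lem:reduce} give
$$
U^{\Lambda'}(w_j)\ge U_\Lambda(w_j)=v(x_j(\beta_1),\dots,x_j(\beta_r))\to\hU(x).
$$
Together with \eqref{eq:rep} this proves lower semicontinuity.

If $w\in\C^{*N}$, then $M_{\iota(w)}=M$ and $w$ represents $\iota(w)$. Lemma \ref{lem:reduce} with $\Lambda'=\Z^N$ gives $\hU(\iota(w))\le U(w)$. This inequality extends to $\C^n\times\C^*$, because $\hU\circ\iota$ is lower semicontinuous and $U$ is continuous there.
\end{proof}

Let $D\subset\C^n$ be a closed polydisc and define the compact set
$$
\tK=\{(z,t)\in\C^N\,;\,z\in D,\ |t|=e^{-u(z)}\}.
$$
Let $B$ be the closure in $\mathcal C(\tK)$ of the span of the monomials $w^\alpha$, $\alpha\in M$. A character of the Banach algebra $B$ is determined by its values on these monomials. This identifies the spectrum of $B$ homeomorphically with a compact set $Y\subset X$ containing $\iota(\tK)$, and we regard $B$ as a uniform algebra on $Y$. The modulus of each $f\in B$ attains its maximum on $\iota(\tK)$.

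We need Rossi's local peak point theorem \cite{Ros}, see also \cite[Chapter III, Section 8]{Gam}. It says that if $f\in B$, $f(x_1)=1$, and $|f|<1$ at all other points of some neighborhood of $x_1$ in $Y$, then there is $g\in B$ with $g(x_1)=1$ and $|g|<1$ on $Y\setminus\{x_1\}$. In particular, such a point $x_1$ belongs to $\iota(\tK)$. The passage from this theorem to plurisubharmonic functions by means of Levi polynomials is standard, compare S\l odkowski \cite{Slo}. Proposition \ref{prop:lsc} allows us to carry it out on a finite-dimensional part of $Y$.

\begin{theorem}\label{thm:max}
We have $\hU\le0$ on $Y$.
\end{theorem}

\begin{proof}
We first show that $\hU\le2C$ on $Y$. Let $x\in Y$ have $\Lambda_x\ne\{0\}$ and representative $w$. By \eqref{eq:C} the monomial with exponent $\alpha\in M$ is bounded by $e^{C\alpha_N}$ on $\tK$, so $|x(\alpha)|\le e^{C\alpha_N}$. Every rational point $s$ of $G=\tS\cap\R\Lambda_x$ has a positive multiple in $M\cap\Lambda_x=M_x$, and so $\scalar s{\Log w}\le C$. Such points are dense in $G$, since $G$ has non-empty interior in the rational affine space $\{s\in\R\Lambda_x\,;\,s_N=1\}$. Hence $H_G(w)\le C$, and Lemma \ref{lem:kis} gives $\hU(x)\le2C$.

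Suppose that $\hU(x_0)>0$ for some $x_0\in Y$, and choose such a point for which $\Lambda=\Lambda_{x_0}$ has the largest rank $r\geq 1$. Take $\beta_1,\dots,\beta_r\in M_{x_0}$ and $v$ as in \eqref{eq:hat}, and define $F\colon Y\to\C^r$ by $F(x)=(x(\beta_1),\dots,x(\beta_r))$. On the set
$$
Y_\Lambda=\{x\in Y\,;\,\Lambda_x=\Lambda\}=\{x\in Y\,;\,F(x)\in\C^{*r},\ x=0\text{ on }M\setminus\Lambda\}
$$
the map $F$ is injective and $\hU=v\circ F$. By Proposition \ref{prop:lsc} the set
$$
O=\{x\in Y\,;\,\hU(x)>0,\ F(x)\in\C^{*r}\}
$$
is open in $Y$ and disjoint from $\iota(\tK)$. For $x\in O$ we have $\Lambda_x\supseteq\Lambda$, so $O\subseteq Y_\Lambda$ by the maximality of $r$.

Let $\ell(\zeta)=\log|\zeta_1\cdots\zeta_r|-c$, with $c$ so large that $\ell\circ F\le0$ on $Y$. Choose $\varepsilon>0$ so small that $g=v+\varepsilon\ell$ satisfies $\gamma=g(F(x_0))>0$, and set
$$
Z=\{x\in Y_\Lambda\,;\,g(F(x))\ge0\}.
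$$
On $Z$ we have $\ell\circ F\ge-2C/\varepsilon$, so $F(Z)$ is relatively compact in $\C^{*r}$. By the second description of $Y_\Lambda$ and the continuity of $g$, the set $Z$ is compact.

By convolving $g$ and adding a small multiple of $|\zeta|^2$, we find a smooth strictly plurisubharmonic function $h$ near $F(Z)$ with $|h-g|<\gamma/2$ on $F(Z)$. Let $x_1$ maximize $h\circ F$ on $Z$. Then $\hU(x_1)\ge g(F(x_1))>0$. So $x_1$ lies in $\{x\in O\,;\,g(F(x))>0\}$, which is open in $Y$ and contained in $Z$. Thus $Z$ is a neighborhood of $x_1$ in $Y$.

Set $\zeta^1=F(x_1)$. Taylor's formula gives $\kappa>0$ and a holomorphic polynomial $Q$ with $Q(\zeta^1)=0$ such that
$$
h(\zeta)\ge h(\zeta^1)+\Re Q(\zeta)+\kappa|\zeta-\zeta^1|^2
$$
near $\zeta^1$. Since $h\circ F\le h(\zeta^1)$ on $Z$ and $F$ is injective on $Z$, we have $\Re Q(F(x))<0$ for all $x\ne x_1$ in a neighborhood of $x_1$ in $Y$. Rossi's theorem applied to $e^{Q\circ F}\in B$ gives $x_1\in\iota(\tK)$. This contradicts $x_1\in O$.
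\end{proof}

\section{The Siciak-Zakharyuta theorem on $\C^n$}\label{sec:6}

Recall that $S'_J=\overline{S_J\cap\Q^n}$. This is a compact convex set containing $0$. We let $\LL^S_J(\C^n)$ be the class of $u\in\LL^S(\C^n)$ for which $u-H_{S'_J}$ is bounded above on $\C^{*J}$.

\begin{theorem}\label{thm:main}
Let $S\subset\R^n_+$ be compact and convex with $0\in S$, and let $q$ be an admissible weight on a closed set $E\subset\C^n$. Then for every $J\subseteq\{1,\dots,n\}$ and every $b\in\C^{*J}$
$$
\log\Phi^S_{E,q}(b)=\sup\{u(b)\,;\,u\in\LL^S_J(\C^n),\ u|_E\le q\}.
$$
\end{theorem}

\begin{proof}
If $p\in\PP^S_m(\C^n)$ is non-zero, then $p\circ\pi_J\in\PP^{S'_J}_m(\C^n)$, so $\log|p|^{1/m}\in\LL^S_J(\C^n)$. Hence the left-hand side is at most the right-hand side.

For the converse, let $u_0\in\LL^S_J(\C^n)$ satisfy $u_0|_E\le q$ and $u_0(b)>-\infty$, and let $\varepsilon>0$. Take $K$ as in \eqref{eq:compact}. By Lemma \ref{lem:dini} there is a tame $u\ge u_0-\varepsilon$ with $u\le q$ on $K$. We apply Sections \ref{sec:4} and \ref{sec:5} to this $u$ and to a polydisc $D\supseteq K$. The number $\varrho=\Phi^S_{K,q}(b)=\Phi^S_{E,q}(b)$ is positive, since $q$ is bounded below on $K$, and finite, since $\log\varrho\le V^S_{E,q}(b)$. Fix $0<t_0<1/\varrho$ and set $x=\iota(b,t_0)$.

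We first show that $x\in Y$. A linear combination of monomials with exponents in $M$ is a finite sum $f(z,t)=\sum_mp_m(z)t^m$ with $p_m\in\PP^S_m(\C^n)$. Cauchy's inequalities in $t$ give
$$
\|p_me^{-mu}\|_D\le\|f\|_\tK.
$$
As $u\le q$ on $K$, it follows that $|p_m(b)|\le\varrho^m\|f\|_\tK$ for all $m\ge0$, and so
$$
|f(b,t_0)|\le\|f\|_\tK/(1-t_0\varrho).
$$
Evaluation at $(b,t_0)$ therefore extends to a character of $B$, that is $x\in Y$. By Theorem \ref{thm:max} we have $\hU(x)\le0$.

Next we estimate $\hU(x)$ from below. Let $\Lambda=\Lambda_x$. The set $M_x$ consists of the $(\alpha,m)\in M$ with $\alpha\in mS_J$. Hence $S'_J\times\{1\}\subset\R\Lambda$, and $\T_\Lambda$ contains all rotations of the variables $z_j$ with $j\notin J$. The function
$$
U_0(z,t)=u_0(\pi_Jz)-\varepsilon+\log|t|
$$
is plurisubharmonic on $\C^{*N}$, and $U_0-H_{S'_J\times\{1\}}$ is bounded above. By Liouville's theorem for subharmonic functions,
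\begin{equation}\label{eq:inv}
U_0(e^{\tau\eta}w)=U_0(w),\qquad\tau\in\C,\ \eta\in\Lambda^\perp.
\end{equation}
The mean value of $U(z,t)$ over the rotations of the $z_j$, $j\notin J$, is at least $u(\pi_Jz)+\log|t|\ge U_0(z,t)$. Averaging this inequality over $\T_\Lambda$ and using \eqref{eq:inv}, we get $U^\Lambda\ge U_0$. Another application of \eqref{eq:inv} gives $U_\Lambda\ge U_0$.

Any point $(z,t_0)\in\C^{*N}$ with $\pi_Jz=b$ represents $x$. Hence
$$
0\ge\hU(x)\ge u_0(b)-\varepsilon+\log t_0.
$$
Letting $t_0\to1/\varrho$ and $\varepsilon\to0$ we obtain $u_0(b)\le\log\varrho$.
\end{proof}

\begin{theorem}\label{thm:SZ}
Let $S\subset\R^n_+$ be compact and convex with $0\in S$, and let $q$ be an admissible weight on a closed set $E\subset\C^n$. For each $J\subseteq\{1,\dots,n\}$ the following are equivalent:
\begin{enumerate}
\item[{\bf(i)}] $S_J\cap\Q^n$ is dense in $S_J$.
\item[{\bf(ii)}] $V^S_{E,q}=\log\Phi^S_{E,q}$ on $\C^{*J}$.
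\item[{\bf(iii)}] $V^S_{E,q}-\log\Phi^S_{E,q}$ is bounded on $\C^{*J}$.
\end{enumerate}
In particular, $V^S_{E,q}=\log\Phi^S_{E,q}$ on $\C^n$ if and only if {\bf(i)} holds for every $J$.
\end{theorem}

\begin{proof}
{\bf(i)}$\Rightarrow${\bf(ii):} By \cite[Proposition 3.3]{MSSS} we have $H_S=H_{S_J}$ on $\C^{*J}$. If $S_J=S'_J$, then $\LL^S_J(\C^n)=\LL^S(\C^n)$, and Theorem \ref{thm:main} gives {\bf(ii)}.

{\bf(ii)}$\Rightarrow${\bf(iii):} This is trivial.

{\bf(iii)}$\Rightarrow${\bf(i):} Choose $c$ such that $V^S_{E,q}\le c$ on $\overline\D^n$ and $H_S-c\le q$ on $E$. Let $p\in\PP^S_m(\C^n)$ satisfy $\|pe^{-mq}\|_E\le1$. Then $p\circ\pi_J\in\PP^{S'_J}_m(\C^n)$ is bounded by $e^{mc}$ on $\T^n$. By \cite[Proposition 4.3]{MSSS}, which states that $V^T_{\T^n,0}=H_T$ for every compact convex $T\subset\R^n_+$ containing $0$, we get $\log|p\circ\pi_J|^{1/m}\le c+H_{S'_J}$. Since $V^S_{E,q}\ge H_S-c$, it follows that
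$$
V^S_{E,q}-\log\Phi^S_{E,q}\ge H_{S_J}-H_{S'_J}-2c\qquad\text{on }\C^{*J}.
$$
By {\bf(iii)} the non-negative homogeneous function $\varphi_{S_J}-\varphi_{S'_J}$ is bounded. So it vanishes, and $S_J=S'_J$.
\end{proof}

Condition {\bf(i)} is automatic when $J$ has at most one element, so equality always holds on the coordinate axes. It holds on all of $\C^n$ when $S$ is a polytope with rational vertices, a lower set, a neighborhood of $0$ in $\R^n_+$, or a convex body in $\R^2_+$.

\begin{corollary}
The convergence $\Phi^S_{E,q,m}\to\exp V^S_{E,q}$ holds locally uniformly on $\C^n$ if and only if $V^{S*}_{E,q}\le q$ on $E$ and the rational points are dense in every coordinate face of $S$.
\end{corollary}

\begin{proof}
Under the two conditions, $\Phi^S_{E,q}=\exp V^S_{E,q}$ is continuous by Theorem \ref{thm:SZ} and Corollary \ref{cor:lsc}. An admissible weight is bounded below, so by \cite[Proposition 2.2]{MSSS} the convergence is uniform on compact sets. Conversely, each $\Phi^S_{E,q,m}$ is continuous, because $p\mapsto\|pe^{-mq}\|_E$ is a norm on the finite-dimensional space $\PP^S_m(\C^n)$. Locally uniform convergence therefore makes $V^S_{E,q}=\log\Phi^S_{E,q}$ continuous, and the same two results give the conditions.
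\end{proof}

In dimension three and higher, the condition on the coordinate faces does not follow from the condition on $S$ itself.

\begin{example}\label{ex:SZ}
Let $E=\T^3$, $q=0$, and
$$
S=\ch\{(0,0,0),\ (1,\sqrt2,0),\ (0,0,1),\ (1,0,1)\}.
$$
This is a convex body, so $S\cap\Q^3$ is dense in $S$, and $V^S_{E,q}=H_S$ is continuous on $\C^3$. For $J=\{1,2\}$ the face $S_J$ is the segment from $0$ to $(1,\sqrt2,0)$, whose only rational point is $0$. Every $p\in\PP^S_m(\C^3)$ is therefore equal to $p(0)$ on the hyperplane $z_3=0$. Consequently
$$
\log\Phi^S_{E,q}(z_1,z_2,0)=0,\qquad
V^S_{E,q}(z_1,z_2,0)=\log^+\big(|z_1||z_2|^{\sqrt2}\big).
$$
The two functions agree on $\C^{*3}$ but not on $\C^3$, which contradicts the last sentence of \cite[Theorem 1.1]{MSS}.
\end{example}

\end{document}
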